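\documentclass[conference]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ab}{{\mathbf a}}
\newcommand{\gb}{{\mathbf g}}
\newcommand{\hb}{{\mathbf h}}
\newcommand{\wb}{{\mathbf w}}
\newcommand{\stb}{{\mathbf s}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\head}[1]{\par\vspace{1ex}\noindent\textbf{#1}.}
\newcommand{\step}[1]{\par\vspace{0.7ex}\noindent\textit{#1}.}
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\vspace{1ex}}

\begin{document}

\title{Shortest Bases, Cut Sets and State Complexity \\ of Linear Codes on Grids}
\author{Claude}
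\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small a realization of a given linear code can be on a graph with many cycles.

The length of a word is the diameter of its support in the graph. On a conventional trellis, the least total state dimension of a linear realization equals the total length of a shortest basis. On every two-dimensional grid, with or without tail-biting, it lies within an absolute constant factor of the total length of shortest bases of the code and of its dual. The same holds on every cycle-free graph. A grid realization within a constant factor of the optimum can be built in polynomial time, although exact minimization is NP-hard.

On any graph with $n$ vertices, the cut-set bound determines the least total state dimension to within a factor $O(\log n)$. This factor cannot be improved, even on square grids, and even if interleaving and nonlinear realizations are allowed.
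\end{abstract}

\section{Introduction}

The minimal conventional trellis of a linear code can be read off from a shortest basis \cite{KS95,V98,F11}. On a cycle-free graph, the State Space Theorem gives the minimal state spaces \cite{F01}, and Forney and Gluesing-Luerssen \cite{FGL} showed that local trimming and merging always reach them. For a single cycle, Koetter and Vardy \cite{KV03} describe the minimal linear realizations in terms of short generators.

On graphs with many cycles, the known results are mostly necessary conditions. A minimal realization must be trim, proper, observable and controllable \cite{FGL}. Every realization obeys the cut-set bound \cite{WLK95}, and the related bounds of Halford and Chugg \cite{HC08} and Kashyap \cite{K09}. These conditions do not come with a matching construction for an arbitrary code. Shortest bases might seem to be of no help, since the product construction that underlies them already fails on cycle-free graphs \cite{FGL}.

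We will show that shortest bases nevertheless govern state complexity in two dimensions, provided that the code and its dual are used together. Let the symbols of a linear code $\CC$ be attached in any way to the vertices of a grid. Let $\sigma(\CC)$ be the least total state dimension of a linear realization, and let $\Lambda(\CC)$ be the least sum of the support diameters of a basis. Our main result (Theorem 5) is that
\begin{equation}\label{main}
\tfrac{1}{16}\bigl(\Lambda(\CC)+\Lambda(\CC^\perp)\bigr)\le\sigma(\CC)\le 401\bigl(\Lambda(\CC)+\Lambda(\CC^\perp)\bigr)
\end{equation}
for every code, every finite field and every grid size. We have not optimized the constants. We know of no earlier constant-factor characterization or approximation algorithm for this problem.

We will then find the exact order of the worst-case error of the cut-set bound. It is $\Theta(\log n)$, and it occurs already on grids (Theorems 6 and 7). Thus (\ref{main}) cannot be derived from the cut-set bound.

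Several of our ideas have antecedents elsewhere. The entropy calculation in Theorem 1 follows the converse for priority encoding and multilevel diversity coding \cite{ABELS96,RYH97}. The hierarchy of cells in Theorem 4 is that of nested dissection \cite{G73}, and its coarse-to-fine order resembles entanglement renormalization \cite{Vi07}. Theorem 6 is a short application of tree embeddings \cite{FRT04} and of R\"acke's averaging argument \cite{R08}. The main new step is a pairing of coordinates with basis words, which lets us implement each word at a cost proportional to its diameter rather than to the size of its support.

\section{Notation and terminology}

Let $G=(V,E)$ be a finite connected graph with $n$ vertices. Distances and diameters are measured by shortest paths in $G$. For $U\subseteq V$, the set of edges with exactly one end in $U$ is $\delta U$. A \emph{grid} is the Cartesian product of two graphs, each a path or a cycle. It is \emph{rectangular} if both factors are paths. A factor that is a cycle corresponds to tail-biting in that direction.

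Let $\F$ be a field with $q$ elements, and let $I$ be a finite set of coordinates. Each $i\in I$ is attached to a given vertex $v(i)$. A vertex may carry any number of coordinates, so vector alphabets are included. A \emph{code} is a subspace $\CC\subseteq\F^I$. Its $N$-fold \emph{interleaving} $\CC^N$ is the direct sum of $N$ copies of $\CC$, all attached to $G$ in the same way.

A (normal) \emph{realization} on $G$ has a finite state space $\SSS_e$ for each edge $e$. For each vertex $v$ it has a constraint code $\CC_v$, which lists the permitted values of the symbols attached to $v$ and the states on the edges at $v$. A \emph{trajectory} is a pair $(\ab,\stb)$ of symbol and state values that is permitted at every vertex. The realization \emph{realizes} $\CC$ if the words $\ab$ occurring in trajectories are exactly the words of $\CC$. It is \emph{linear} if each $\SSS_e$ is a vector space over $\F$ and each $\CC_v$ is a subspace.

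Whether or not the realization is linear, we write $\dim\SSS_e=\log_q|\SSS_e|$ and $\dim\SSS=\sum_e\dim\SSS_e$. The \emph{state complexity} $\sigma(\CC)$ is the minimum of $\dim\SSS$ over all linear realizations of $\CC$ on $G$.

The same quantity controls the total constraint dimension. By \cite[Theorems 4 and 6]{FGL}, trimming and merging turn any linear realization into an observable and controllable one, in which $\sum_v\dim\CC_v=\dim\CC+\dim\SSS$. These operations enlarge no state space or constraint code. Hence the least possible value of $\sum_v\dim\CC_v$ is $\dim\CC+\sigma(\CC)$.

\subsection{Duality and cut sets}

The \emph{support} of a word $\ab$ is the set of vertices $v(i)$ with $a_i\ne0$. Let $I_U$ be the set of coordinates attached to $U$, and let $\CC_{:U}$ be the subcode of words supported in $U$. Define
\begin{align}
\lambda(U)&=\dim\CC-\dim\CC_{:U}-\dim\CC_{:V\setminus U}\notag\\
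&=|I_U|-\dim\CC_{:U}-\dim(\CC^\perp)_{:U}.\label{lam}
\end{align}
The two expressions agree by projection/cross-section duality. We will use three standard results \cite{WLK95,F01}.

\head{Cut-set bound} Every realization of $\CC$ satisfies $\sum_{e\in\delta U}\dim\SSS_e\ge\lambda(U)$ for all $U\subseteq V$.

\head{State Space Theorem} If $G$ is cycle-free, then $\CC$ has a linear realization with $\dim\SSS_e=\lambda(U_e)$ for all $e$, where $U_e$ is either component of $G-e$.

\head{Normal realization duality} A linear realization of $\CC$ yields one of $\CC^\perp$ with the same state dimensions. In particular, $\sigma(\CC)=\sigma(\CC^\perp)$.

\subsection{Shortest bases}

The \emph{length} $\len(\ab)$ of a nonzero word is the diameter of its support. Let $\Lambda(\CC)$ be the least total length of a basis of $\CC$. A basis that attains it is a \emph{shortest basis}.

Let $\CC[r]$ be the span of the codewords of length at most $r$. A basis contains at most $\dim\CC[r]$ words of length at most $r$. Equality holds for all $r$ if we extend a basis of $\CC[0]$ to one of $\CC[1]$, and so on. Therefore
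\begin{equation}\label{greedy}
\Lambda(\CC)=\sum_{r\ge0}\bigl(\dim\CC-\dim\CC[r]\bigr).
\end{equation}
It follows that $\Lambda$ is additive over direct sums, and is unchanged by extension of the field. When $G$ is a path, the classical theory gives $\sigma(\CC)=\Lambda(\CC)=\Lambda(\CC^\perp)$ \cite{F11}.

\section{Nested cut sets}

A cut set at a given scale detects the generators of that length or more. To add up the contributions of different scales, we will use cut sets that split exactly in two when the scale doubles.

Suppose that the edges carry integer labels. Let $Y_{j,\theta}$ be the set of edges whose label is congruent to $\theta$ modulo $2^j$. The labeling is a \emph{$\beta$-layering} if, for all $j\ge0$ and all $\theta$, every component of $G-Y_{j,\theta}$ has diameter at most $\beta(2^j-1)$.

Numbering the edges consecutively gives a $1$-layering of a path. It gives a $2$-layering of a cycle, because a component consists of at most two runs of consecutive labels. In a rooted tree, label each edge by the depth of its lower end. The components then have height at most $2^j-1$, so this is a $2$-layering.

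In a Cartesian product, let each edge inherit its label from its factor. The components are then products of components, so the values of $\beta$ add. Thus every grid has a $4$-layering, and every rectangular grid has a $2$-layering.

\head{Theorem 1} If $G$ has a $\beta$-layering, then every realization of $\CC$ on $G$, linear or not, has $\dim\SSS\ge\Lambda(\CC)/(2\beta)$.

\pf Put $\cD_j=\CC[\beta(2^j-1)]$ and $k_j=\dim\cD_{j+1}-\dim\cD_j$. Choose $m$ with $\cD_m=\CC$. We may extend a basis of $\cD_j$ to one of $\cD_{j+1}$ by $k_j$ words of length less than $\beta2^{j+1}$, and $\cD_0$ has a basis of total length zero. Hence
\begin{equation}\label{dyadic}
\Lambda(\CC)\le2\beta\sum_{j<m}2^jk_j.
\end{equation}

Fix one trajectory for each codeword. Let $\ab$ be a uniformly random codeword, and let $X_{j,\theta}$ be the list of states of its trajectory on $Y_{j,\theta}$. Let $B_j$ be the coset $\ab+\cD_j$. Then $B_j$ determines $B_{j+1}$, and $H(B_j\mid B_{j+1})=k_j$, where entropies are taken to base $q$.

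We claim that $X_{j,\theta}$ determines $B_j$. Suppose that the trajectories $(\ab,\stb)$ and $(\ab',\stb')$ agree on $Y_{j,\theta}$, and let $Q$ be a component of $G-Y_{j,\theta}$. They agree on $\delta Q$, so we obtain another trajectory by using the first inside $Q$ and the second outside. Subtract $\ab'$ from its codeword. Since $\CC$ is linear, the word that equals $\ab-\ab'$ on $I_Q$ and zero elsewhere is in $\CC$. It is supported in $Q$, so it lies in $\cD_j$. Summing over $Q$ gives $\ab-\ab'\in\cD_j$, as claimed.

The chain rule now gives
\[
H(X_{j,\theta}\mid B_{j+1})=k_j+H(X_{j,\theta}\mid B_j).
\]
On the other hand, $Y_{j,\theta}$ is the union of $Y_{j+1,\theta}$ and $Y_{j+1,\theta+2^j}$, so the left side is at most
\[
H(X_{j+1,\theta}\mid B_{j+1})+H(X_{j+1,\theta+2^j}\mid B_{j+1}).
\]
Put $h_j=\sum_{\theta=0}^{2^j-1}H(X_{j,\theta}\mid B_j)$. Summing over $\theta$, we obtain $h_{j+1}\ge h_j+2^jk_j$. Thus $h_m\ge\sum_{j<m}2^jk_j$. The sets $Y_{m,\theta}$ partition $E$, so $h_m\le\dim\SSS$. The theorem follows from (\ref{dyadic}). \qed

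\section{Pivots and mixed realizations}

Fix a basis of $\CC$, whose words we call \emph{generators}, and a basis of $\CC^\perp$, whose words we call \emph{checks}. Together they form a list of $|I|$ \emph{basis words}. A vector that occurs in both bases is listed twice. We first assign to each basis word a coordinate of its own, called its \emph{pivot}.

\head{Theorem 2} Let both bases be ordered arbitrarily. There is a bijection $p$ from the basis words to $I$ such that:
\begin{enumerate}
\item Each basis word $\wb$ is nonzero at $p(\wb)$.
\item For every $t$, the first $t$ generators form a nonsingular matrix when restricted to their $t$ pivots. The same holds for the first $t$ checks.
\end{enumerate}

\pf Choose an information set of $\CC$. On this set the generators form a nonsingular square matrix. Expand its determinant along the last row. Some column has both a nonzero entry in that row and a nonzero cofactor. Make this column the pivot of the last generator, delete the row and the column, and repeat.

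The complement of an information set of $\CC$ is an information set of $\CC^\perp$. Treat the checks in the same way on that set. \qed

\subsection{Cycle-free realizations}

On a cycle-free graph, pivots give the upper bound at once, with no need for a product construction.

\head{Theorem 3} If $G$ is cycle-free, then
\[
\tfrac18\bigl(\Lambda(\CC)+\Lambda(\CC^\perp)\bigr)\le\sigma(\CC)\le\Lambda(\CC)+\Lambda(\CC^\perp).
\]

\pf The lower bound follows from Theorem 1 with $\beta=2$, applied to $\CC$ and to $\CC^\perp$, since $\sigma(\CC)=\sigma(\CC^\perp)$.

For the upper bound, choose pivots for two shortest bases. Root the tree, and let $U_e$ be the subtree below $e$. A basis word supported in $U_e$ has its pivot in $I_{U_e}$. By (\ref{lam}), $\lambda(U_e)$ is therefore at most the number of basis words that have their pivot in $I_{U_e}$ but are not supported in $U_e$.

Fix a basis word $\wb$. The subtrees $U_e$ for which it is counted are nested, and the largest of them misses some vertex $u$ of its support. All the corresponding edges $e$ lie on the path from $v(p(\wb))$ to $u$. So $\wb$ is counted at most $\len(\wb)$ times. The State Space Theorem completes the proof. \qed

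\subsection{Grid realizations}

A generator can be implemented by a tree that carries its coefficient to every vertex of its support. In a grid, a word of length $r$ may need on the order of $r^2$ edges for this. We will arrange that its tree has to visit only the boundaries of a few cells of side about $r$.

The \emph{boundary} of a vertex set $Q$ consists of those vertices of $Q$ that have a neighbor outside $Q$. Put $r_j=2(2^j-1)$. A \emph{$\gamma$-dissection} of $G$ is a sequence $\PP_0,\ldots,\PP_m$ of partitions of $V$, each refining the next, with $\PP_m=\{V\}$. The members of $\PP_j$ are called \emph{$j$-cells}, and we require:
\begin{itemize}
\item[(a)] Every $j$-cell has diameter at most $r_j$. In particular, the $0$-cells are single vertices.
\item[(b)] If $j<m$ and $U\subseteq V$ has diameter at most $r_{j+1}$, then some tree in $G$ with at most $\gamma2^j$ edges contains the boundaries of all $j$-cells that meet $U$.
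\end{itemize}

Every grid has a $400$-dissection. Number the vertices of each factor consecutively from $0$, and split them into intervals of $2^j$ vertices, of which the last may be shorter. The $j$-cells are the products of these intervals. They are nested and satisfy (a).

To verify (b), note that in each factor $U$ projects into a run of fewer than $8\cdot2^j$ consecutive vertices. Such a run meets at most ten consecutive intervals. So $U$ lies in a connected block of at most $100$ cells. The rim of a cell, meaning its first and last rows and columns, is connected, contains its boundary, and has at most $4\cdot2^j$ vertices. The rims of adjacent cells are joined by an edge. A spanning tree of the union of the rims in the block therefore satisfies (b) with $\gamma=400$.

\head{Theorem 4} Suppose that $G$ has a $\gamma$-dissection. Given any bases of $\CC$ and $\CC^\perp$, there is a linear realization of $\CC$ on $G$ with
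\[
\dim\SSS\le(\gamma+1)\sum_{\wb}\len(\wb),
\]
where the sum is over all basis words.

\pf We describe $\CC$ by a sequence of operations on one register per coordinate, and then place these operations in $G$.

\step{Step 1: Levels, scales and pivots} The \emph{level} of a basis word $\wb$ is the least $j$ such that $\wb$ is supported in a single $j$-cell. Its \emph{scale} is $-1$ if $\len(\wb)=0$. Otherwise its scale is the integer $j$ with $r_j<\len(\wb)\le r_{j+1}$, in which case $\len(\wb)\ge2^j$. By (a), a word of level at most $j$ has scale less than $j$. In particular, all scales are less than $m$. A short word may have a high level, if it straddles two large cells.

Order each basis by nondecreasing level, and choose pivots by Theorem 2. For $-1\le j\le m$, let $Z_j$ be the set of pivots of generators of level at most $j$, and let $F_j$ be the set of pivots of checks of level at most $j$. Put $K_j=I\setminus(Z_j\cup F_j)$. Then
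\[
\emptyset=K_m\subseteq K_{m-1}\subseteq\cdots\subseteq K_{-1}=I.
\]

\step{Step 2: Partial elimination} Let $\gb$ be a generator of scale $j\ge0$. The generators of level at most $j$ form a nonsingular matrix on $Z_j$. Each of them is supported in the $j$-cell that contains its pivot, so this matrix is block diagonal, with one block per $j$-cell.

We can therefore subtract from $\gb$ a combination of such generators, taken only from $j$-cells that meet the support of $\gb$, to obtain a codeword $\gb'$ that vanishes on $Z_j$. The support of $\gb'$ lies in those same cells. In the same way, each check $\hb$ of scale $j\ge0$ gives a word $\hb'\in\CC^\perp$ that vanishes on $F_j$ and is supported in the $j$-cells that meet the support of $\hb$. For words of scale $-1$, put $\wb'=\wb$.

Each word has been changed only by words of smaller scale. Hence the words $\gb'$ and $\hb'$ again form bases of $\CC$ and $\CC^\perp$. Let $\cG_j$ and $\cH_j$ be the spans of those $\gb'$ and $\hb'$, respectively, that come from words of scale $j$.

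\step{Step 3: Building the code from coarse to fine} Let $\cR_m$ be the space of all words that vanish on $Z_m$. For $j=m-1,\ldots,-1$, define
\[
\cR_j=(\cR_{j+1}+\cG_j)\cap\cH_j^\perp.
\]
Every $\cG_s$ is orthogonal to every $\cH_t$. By downward induction, $\cR_j$ therefore contains $\cG_s$ and is orthogonal to $\cH_s$, for all $s\ge j$. Thus $\cR_{-1}$ contains $\CC$ and is orthogonal to $\CC^\perp$, which means that $\cR_{-1}=\CC$.

We claim that
\begin{equation}\label{form}
\cR_j=\cT_j\times\{0\}^{Z_j}\times\F^{F_j}
\end{equation}
for some code $\cT_j\subseteq\F^{K_j}$. This is clear for $j=m$. If it holds for $j+1$, then $\cR_{j+1}=\cT\times\{0\}^{Z_j}\times\F^{F_j}$, where
\[
\cT=\cT_{j+1}\times\{0\}^{Z_{j+1}\setminus Z_j}\times\F^{F_{j+1}\setminus F_j}.
\]
The words of $\cG_j$ vanish on $Z_j$, and their entries on $F_j$ are absorbed by the free factor $\F^{F_j}$. The words of $\cH_j$ vanish on $F_j$, and their entries on $Z_j$ multiply only zeros. Hence (\ref{form}) holds with
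\[
\cT_j=\bigl(\cT+(\cG_j)_{|K_j}\bigr)\cap\bigl((\cH_j)_{|K_j}\bigr)^\perp,
\]
where the subscript $|K_j$ denotes projection onto $K_j$.

It follows that $\CC=\cT_{-1}$ is the set of possible final register contents of the following procedure. In rounds $j=m-1,\ldots,-1$:
\begin{enumerate}
\item Create a register for each $i\in K_j\setminus K_{j+1}$. Its initial value is zero if $i$ is the pivot of a generator, and arbitrary if $i$ is the pivot of a check.
\item For each generator $\gb$ of scale $j$, add an arbitrary multiple of $\gb'_{|K_j}$ to the registers.
\item For each check $\hb$ of scale $j$, require the registers to be orthogonal to $\hb'_{|K_j}$.
\end{enumerate}

\step{Step 4: Placing the registers} Let $i=p(\wb)$. If $\wb$ has level $0$, then register $i$ exists only in round $-1$, and we place it at $v(i)$.

Otherwise let $\wb$ have level $J+1$, so that register $i$ is created in round $J\ge0$. The support of $\wb$ contains $v(i)$, and also a vertex outside the $J$-cell of $v(i)$. Join $v(i)$ to that vertex by a shortest path, which has at most $\len(\wb)$ edges. For $0\le j\le J$, let $u_j(i)$ be the vertex from which this path first leaves the $j$-cell of $v(i)$. It lies on the boundary of that cell.

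Since the cells are nested, a backward traversal of the path meets $u_J(i),\ldots,u_0(i)=v(i)$ in this order, possibly with repetitions. Let the register travel this route, using a one-dimensional state on each edge. Its operations in round $j\ge0$ take place at $u_j(i)$, and those in round $-1$ at $v(i)$. Its final value is the symbol $a_i$.

\step{Step 5: Placing the operations} Let $\wb$ have scale $j\ge0$. Its operation involves only those registers $i\in K_j$ at which $\wb'$ is nonzero. By Step 2, each such $v(i)$ lies in a $j$-cell that meets the support of $\wb$. By (b), all the corresponding vertices $u_j(i)$ lie on one tree with at most $\gamma2^j\le\gamma\len(\wb)$ edges.

Put a one-dimensional state on each edge of this tree. If $\wb$ is a generator, equality constraints make all these states equal to a common coefficient $\alpha$, and $\alpha w'_i$ is added to register $i$ at $u_j(i)$. If $\wb$ is a check, the states carry partial sums of the inner product toward a root, where the total must be zero. An operation of scale $-1$ takes place at a single vertex and needs no states.

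Finally, let $\SSS_e$ be the product of all one-dimensional states placed on $e$. Let $\CC_v$ be defined by the linear equations placed at $v$, after eliminating the variables that occur only inside $v$. This is a linear realization of $\CC$. Each basis word $\wb$ contributes at most $\len(\wb)$ to $\dim\SSS$ in Step 4, and at most $\gamma\len(\wb)$ in Step 5. \qed

We can now prove the main result.

\head{Theorem 5 (shortest basis theorem for grids)} Every linear code on a grid satisfies (\ref{main}). Moreover, given $G$, the vertices $v(i)$ and a generator matrix, a linear realization with $\dim\SSS=O(\sigma(\CC))$ can be found with a number of field operations polynomial in $n$ and $|I|$.

\pf By Theorem 1 and duality, $\sigma(\CC)$ is at least $\Lambda(\CC)/8$ and at least $\Lambda(\CC^\perp)/8$. Theorem 4, applied to shortest bases, gives the upper bound.

The constructions in Theorems 2 and 4 use only Gaussian elimination, shortest paths and spanning trees. So it suffices to find nearly shortest bases. For $r=0,1,\ldots,n$ in turn, and for every ball $U$ of radius $r$, compute a basis of $\CC_{:U}$. Keep each word that is independent of those kept earlier.

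A word kept at radius $r$ has length at most $2r$. Once radius $r$ is finished, the span of the kept words contains $\CC[r]$, so at most $\dim\CC-\dim\CC[r]$ words are kept later. By (\ref{greedy}), the total length is at most $2\Lambda(\CC)$. We do the same for $\CC^\perp$. \qed

\head{Example 1} Let $\CC$ be the repetition code with one coordinate at each vertex of a set $P$. By the cut-set bound, the edges with nontrivial state spaces must connect $P$. Conversely, any tree that connects $P$ realizes $\CC$ with one-dimensional states. So $\sigma(\CC)$ is the size of a minimum Steiner tree for $P$. Computing this on rectangular grids is NP-hard \cite{GJ77}.

Here $\Lambda(\CC)$ is the diameter of $P$. The dual $\CC^\perp$ is the zero-sum code on $P$. Join two points of $P$ when their distance is at most $r$. Then $\CC^\perp[r]$ consists of the words that sum to zero on each resulting component. By (\ref{greedy}), $\Lambda(\CC^\perp)$ is the length of a minimum spanning tree of the metric space $P$.

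If $P$ is the whole $L\times L$ rectangular grid, then $\Lambda(\CC)=2L-2$, while $\Lambda(\CC^\perp)=\sigma(\CC)=L^2-1$. Together with its dual, this example shows that neither term in (\ref{main}) can be omitted. \qed

\head{Example 2} Let $\CC$ be an $(n,k)$ MDS code with $1\le k\le n/2$. Attach one coordinate to each vertex of an $L\times L$ rectangular grid, where $L$ is a power of two. Nonzero codewords have weight greater than $n/2$, so $\Lambda(\CC)=\Theta(k\sqrt n)$.

Nonzero dual words have weight at least $k+1$, and hence length $\Omega(\sqrt k)$. Each run of $k+1$ consecutive vertices along the Hilbert curve has diameter $O(\sqrt k)$ and is the support of a dual word. These $n-k$ words form a basis. Thus $\Lambda(\CC^\perp)=\Theta(n\sqrt k)$, and
\[
\sigma(\CC)=\Theta(n\sqrt k).
\]
By comparison, the minimal conventional trellis has $\dim\SSS=k(n-k)$. A grid realization with one tree spanning the support of each generator, or of each check, also has $\dim\SSS\ge k(n-k)$. So product constructions can be far from optimal. \qed

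Since $\Lambda$ is additive, Theorem 5 shows that realizing several codes jointly on a grid saves at most a constant factor over realizing them separately. The same is true of interleaving and of field extension. If $\Lambda(\CC^\perp)=O(\Lambda(\CC))$, as for self-dual codes, then by Theorem 1 nonlinear realizations also save at most a constant factor.

For translation-invariant codes, the theorem also controls the largest state space. Let $G$ be a product of two cycles, so that $|E|=2n$, and let $\CC$ be invariant under the $n$ translations of $G$. Two-dimensional cyclic codes are examples. Put $\mu=(\Lambda(\CC)+\Lambda(\CC^\perp))/n$. By (\ref{main}), every linear realization of $\CC^N$ has a state space of dimension at least $N\mu/32$. Conversely, take the direct sum of the $n$ translates of an optimal realization. It realizes $\CC^N$ for $N=n$, and each of its state spaces has dimension at most $\sigma(\CC)\le401N\mu$.

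\section{Tightness of the cut-set bound}

Call positive real numbers $s_e$ \emph{admissible} for $\CC$ if $\sum_{e\in\delta U}s_e\ge\lambda(U)$ for all $U\subseteq V$. On a cycle-free graph, admissibility guarantees a realization with $\dim\SSS_e\le s_e$. We now determine how much of this survives in the presence of cycles.

\head{Theorem 6} There is an absolute constant $K$ with the following property. If $G$ has $n\ge2$ vertices and the numbers $s_e$ are admissible for $\CC$, then $\sigma(\CC)\le K\log n\sum_es_e$. Moreover, for some $N$, the code $\CC^N$ has a linear realization with $\dim\SSS_e\le2KNs_e\log n$ for every $e$.

\pf Give the edges positive lengths $\ell_e$. We use the theorem of Fakcharoenphol, Rao and Talwar \cite{FRT04}, with Steiner vertices removed as in \cite{Gu01}. It gives a random weighted tree $T$ on the vertex set $V$ whose distances $d_T$ are never smaller than the $\ell$-distances in $G$, and exceed them in expectation by a factor of at most $K\log n$. Write $d_T(e)$ for the tree distance between the ends of $e$. We may then fix $T$ so that
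\[
\sum_{e\in E}s_ed_T(e)\le K\log n\sum_{e\in E}s_e\ell_e.
\]

Realize $\CC$ on $T$ by the State Space Theorem, and carry the state of each edge $f$ of $T$ along an $\ell$-shortest path in $G$. The resulting state dimensions $z_e$ satisfy
\begin{align*}
\sum_e\ell_ez_e&\le\sum_fd_T(f)\lambda(U_f)\le\sum_fd_T(f)\sum_{e\in\delta U_f}s_e\\
&=\sum_es_ed_T(e)\le K\log n\sum_es_e\ell_e.
\end{align*}
Taking all $\ell_e=1$ proves the first statement.

Only finitely many vectors $(z_e)$ arise in this way, and $\ell$ was arbitrary. By the minimax theorem, some convex combination of them is at most $Ks_e\log n$ in every coordinate $e$. At the cost of a factor of two, we may take its coefficients to be rational, with common denominator $N$. The corresponding direct sum of $N$ realizations proves the second statement. \qed

The logarithm cannot be removed, even on a square grid.

\head{Theorem 7} Let $L=4^m$ with $m\ge2$, and let $G$ be the $L\times L$ rectangular grid. Over every finite field there is a code $\CC$, with at most one coordinate per vertex, such that:
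\begin{enumerate}
\item $\lambda(U)\le8|\delta U|$ for every $U\subseteq V$.
\item For every $N$, every realization of $\CC^N$, linear or not, has $\dim\SSS\ge(m-1)NL^2/5$.
\end{enumerate}
Thus $s_e=8$ is admissible, but the average state dimension per edge and per copy must be $\Omega(\log n)$.

\pf Let $V=\{0,\ldots,L-1\}^2$. For $1\le j<m$, let $V_j$ be the set of vertices $(x,y)$ with $x\equiv y\equiv2^{j-1}$ modulo $2^j$. Different sets $V_j$ occupy different columns. Split $V_j$ into $4^j$ \emph{classes} according to the residues of $x$ and $y$ modulo $4^j$. Each class is a square array of $L^2/16^j$ points with spacing $4^j$. Let $\CC$ be the direct sum of the zero-sum codes on all the classes.

By Example 1, a class in $V_j$ contributes $4^j(L^2/16^j-1)$ to $\Lambda(\CC)$. Hence
\[
\Lambda(\CC)=\sum_{j=1}^{m-1}(L^2-16^j)\ge\tfrac{15}{16}(m-1)L^2.
\]
Since $\Lambda(\CC^N)=N\Lambda(\CC)$, Theorem 1 with $\beta=2$ gives the second statement.

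For the first statement, note that $\lambda(U)$ is the number of classes that meet both $U$ and its complement. There are fewer than $L$ classes in all, so we may assume that $|\delta U|<L$. Then some row and some column contain no edge of $\delta U$. They intersect, so they lie on the same side of the cut. Replacing $U$ by its complement if necessary, we may assume that both miss $U$.

Let $Q$ be a component of the subgraph induced on $U$, and put $b=|\delta Q|$. Every row that meets $Q$ also contains a vertex outside $U$, and therefore contains an edge of $\delta Q$. The same holds for columns. Since $Q$ is connected, it lies in a square of $b\times b$ vertices. We count the classes that meet this square.
\begin{itemize}
\item The sets $V_j$ with $4^j\le b$ have at most $4b/3$ classes altogether.
\item If $2^j\le b<4^j$, then $V_j$ has at most $(2b/2^j)^2$ points in the square. These bounds sum to at most $16b/3$.
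\item If $2^j>b$, then $V_j$ has at most one point in the square. These points lie in different columns, so there are at most $b$ of them.
\end{itemize}
Thus at most $8b$ classes meet $Q$. The sets $\delta Q$ partition $\delta U$, so summing over $Q$ completes the proof. \qed

In the language of physics, this code obeys an area law for every region, yet has no realization with bounded state spaces. Ge and Eisert \cite{GE16} proved by counting that area laws do not give efficient tensor network descriptions of general quantum states. Theorem 7 concerns a different model. Its example is explicit and linear, and the gap persists under interleaving.

\subsection{General realizations}

On a general graph we have determined the state complexity only to within a factor $O(\log n)$. For grids of dimension $d\ge3$, Theorem 1 still applies, with $\beta\le2d$. The construction of Theorem 4 does not give a matching bound there, because a cell of side $r$ has on the order of $r^{d-1}$ boundary vertices.

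We also do not know whether nonlinear realizations on grids obey a lower bound proportional to $\Lambda(\CC^\perp)$. If they do, then linear realizations are within a constant factor of optimal for every linear code on a grid.

Finally, the same formula holds on cycle-free graphs and on grids, which suggests asking whether it holds on all planar graphs with arbitrary edge lengths. By the averaging argument of Theorem 6, this would determine, to within a constant factor, the entire region of state dimensions achievable with interleaving on any planar graph.

\begin{thebibliography}{99}

\bibitem{ABELS96} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby and M. Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, pp. 1737--1744, 1996.

\bibitem{FRT04} J. Fakcharoenphol, S. Rao and K. Talwar, ``A tight bound on approximating arbitrary metrics by tree metrics,'' \emph{J. Comput. Syst. Sci.}, vol. 69, pp. 485--497, 2004.

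\bibitem{F01} G. D. Forney, Jr., ``Codes on graphs: Normal realizations,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, pp. 520--548, 2001.

\bibitem{F11} G. D. Forney, Jr., ``Minimal realizations of linear systems: The `shortest basis' approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, pp. 726--737, 2011.

\bibitem{FGL} G. D. Forney, Jr. and H. Gluesing-Luerssen, ``Observability, controllability and local reducibility of linear codes on graphs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012. Full version: arXiv:1203.3115. Theorem numbers refer to the conference version.

\bibitem{GJ77} M. R. Garey and D. S. Johnson, ``The rectilinear Steiner tree problem is NP-complete,'' \emph{SIAM J. Appl. Math.}, vol. 32, pp. 826--834, 1977.

\bibitem{GE16} Y. Ge and J. Eisert, ``Area laws and efficient descriptions of quantum many-body states,'' \emph{New J. Phys.}, vol. 18, 083026, 2016.

\bibitem{G73} A. George, ``Nested dissection of a regular finite element mesh,'' \emph{SIAM J. Numer. Anal.}, vol. 10, pp. 345--363, 1973.

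\bibitem{Gu01} A. Gupta, ``Steiner points in tree metrics don't (really) help,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2001, pp. 220--227.

\bibitem{HC08} T. R. Halford and K. M. Chugg, ``The extraction and complexity limits of graphical models for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, pp. 3884--3906, 2008.

\bibitem{K09} N. Kashyap, ``Constraint complexity of realizations of linear codes on arbitrary graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, pp. 4864--4877, 2009.

\bibitem{KV03} R. Koetter and A. Vardy, ``The structure of tail-biting trellises: Minimality and basic principles,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, pp. 2081--2105, 2003.

\bibitem{KS95} F. R. Kschischang and V. Sorokine, ``On the trellis structure of block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, pp. 1924--1937, 1995.

\bibitem{R08} H. R\"acke, ``Optimal hierarchical decompositions for congestion minimization in networks,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2008, pp. 255--264.

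\bibitem{RYH97} J. R. Roche, R. W. Yeung and K. P. Hau, ``Symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, pp. 1059--1064, 1997.

\bibitem{V98} A. Vardy, ``Trellis structure of codes,'' in \emph{Handbook of Coding Theory}, V. S. Pless and W. C. Huffman, Eds. Elsevier, 1998.

\bibitem{Vi07} G. Vidal, ``Entanglement renormalization,'' \emph{Phys. Rev. Lett.}, vol. 99, 220405, 2007.

\bibitem{WLK95} N. Wiberg, H.-A. Loeliger and R. K\"otter, ``Codes and iterative decoding on general graphs,'' \emph{Eur. Trans. Telecommun.}, vol. 6, pp. 513--525, 1995.

\end{thebibliography}

\end{document}
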